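\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\z}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\dot{\mathcal{E}}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\WW}{\boldsymbol{W}}
\newcommand{\OO}{\boldsymbol{\Omega}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{\mathrm{c}}}

\title{\textbf{A Short Proof of Asymptotic Completeness\\ for the Charged Klein-Gordon Equation outside\\ a De Sitter-Reissner-Nordstr\"om Black Hole}}
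\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Besset: for a small charge product, the charged Klein-Gordon evolution outside a De Sitter-Reissner-Nordstr\"om black hole is uniformly bounded and asymptotically complete, and the Goursat problem on the horizons is well posed. The proof rests on one sideways energy identity and on the conservation of charge. It uses no resolvent estimate, no Fourier transform in time and no information about the photon sphere.
\end{abstract}

\section{Introduction}

A scattering theory outside a black hole says that every wave of finite energy eventually leaves through the horizons, and that it is determined by what arrives there. For a charged scalar field on the De Sitter-Reissner-Nordstr\"om spacetime, the main obstacle is \textit{superradiance}. The electric potential takes different values at the two horizons, none of the natural conserved energies is positive, and a wave can be amplified. Even boundedness may fail: Besset-H\"afner \cite{BeH21} found exponentially growing solutions when the mass of the field is small compared with the product of the two charges.

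Bachelot \cite{Ba04} built a scattering theory for the one-dimensional equation with a step-like electric potential. Georgescu-G\'erard-H\"afner \cite{GGH17} developed an abstract theory of superradiant Klein-Gordon equations and applied it to the De Sitter-Kerr metric, on which Millet \cite{Mi20} then solved the Goursat problem. Scattering on the Kerr metric is due to Dafermos-Rodnianski-Shlapentokh-Rothman \cite{DRSR18}. Energy methods for charged fields appear in the work of Van de Moortel \cite{VdM22}, in spherical symmetry, and of Gajic \cite{Ga26}. The latter proves integrated energy estimates, degenerate at the photon sphere, for the conformally covariant equation with zero or small cosmological constant; for small charges he too avoids the Fourier transform in time.

The theorem proved here is due to Besset \cite{Be21}. He deduces it from the functional calculus, the boundedness theorem and the propagation estimates of \cite{GGH17}. To apply them he needs the absence of real resonances and of complex eigenvalues, obtained in \cite{Be20} by perturbation from the results of Bony-H\"afner \cite{BoH08} and Mazzeo-Melrose \cite{MM87}. We know of no other proof.

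We use none of these results. On one spherical harmonic, the change of energy is essentially the potential difference between the horizons times the charge which has crossed a given radius. Since charge is conserved, there is much freedom in choosing that radius. We put it at the edge of the potential barrier, which moves towards the horizon as the angular momentum grows. To estimate the field there, we divide it by a static solution of the uncharged equation. The energy flux of the quotient is then monotone in the radial direction, up to controlled errors. Doing this from both horizons bounds the field at each edge by a fixed fraction of its size at the other edge, plus the energy. The resulting estimate is uniform in the angular momentum, whatever the shape of the top of the barrier. Scattering follows by integration along characteristics.

The separate tools are known. Sideways energy estimates are classical in one dimension; see Fanelli-Zuazua \cite{FZ15} and the references there. Division by a positive solution is the ground state transformation, which appears on black holes in the twisted derivatives of Holzegel-Warnick \cite{HW14}. Dafermos-Rodnianski \cite{DR11} discovered, by a frequency decomposition, that boundedness under weak superradiance does not require an analysis of trapping. We also use Cook's method \cite{Co57}, and the description of scattering by radiation fields due to Friedlander \cite{Fr80}; see also Nicolas \cite{Ni16}. Our contribution is the estimate at the two edges of the barrier in paragraph \ref{sec:bound}, and the proof built on it.

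\paragraph{Plan of the paper.}
\begin{itemize}
\item \textbf{Section \ref{sec:setting}: The extended spacetime.} We write down the equation and list the properties of its coefficients that will be needed.
\item \textbf{Section \ref{sec:analytic}: Analytic scattering theory.} We prove boundedness, then construct and invert the wave operators.
\item \textbf{Section \ref{sec:geometric}: Geometric interpretation.} We compute the traces on the horizons and solve the Goursat problem.
\end{itemize}

\paragraph{Statement of the main scattering results.} Let $m>0$ be the mass of the field and $s$ the charge product. As in \cite{Be21}, we allow any Kaluza-Klein mode $\z\in\mathbb{Z}\setminus\{0\}$; the charged Klein-Gordon equation is the case $\z=1$. The following statement gathers Theorems 1.1--1.3 of \cite{Be21}. Its precise form is given in Theorems \ref{thm:bound}, \ref{thm:profiles} and \ref{thm:goursat}.

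\begin{theorem}
There is $\varepsilon_0>0$, depending only on the black hole and on $m$, such that the following holds whenever $|s|<s_0:=\varepsilon_0/|\z|$.
\begin{enumerate}
\item The evolution is bounded on the energy space, uniformly in $t\in\R$.
\item The future and past wave operators associated with the geometric profiles exist on a dense subspace and extend to bounded operators. The inverse wave operators exist as strong limits on the whole energy space.
\item The trace on the future horizons extends to an isomorphism between the energy spaces, and so does the trace on the past horizons.
\end{enumerate}
\end{theorem}

We also treat the two other comparison dynamics of \cite{Be21}, the asymptotic profiles and the separable dynamics.

\paragraph{Notations and conventions.} We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on the black hole and on $m$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Constants in $\mathcal{O}(\cdot)$ may depend on all the parameters and on the solution, but not on the point of spacetime. The norm of $\HH:=L^2(\R_x\times\Sp_\omega)$ is $\|\cdot\|$, and a prime means $\partial_x$. The letters $\sigma,\tau$ denote signs, identified with $\pm1$: $\sigma$ labels an end $x\to\sigma\infty$, and $\tau$ a direction of propagation.

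\section{The extended spacetime}
\label{sec:setting}

This section recalls the setting of \cite{Be21} and reduces it to the bounds \eqref{hyp}.

\subsection{The exterior De Sitter-Reissner-Nordstr\"om spacetime}

The metric is $g=F\dd t^2-F^{-1}\dd r^2-r^2\dd\omega^2$ on $\R_t\times\left]r_-,r_+\right[\times\Sp$, where
\[
F=1-\frac{2M}{r}+\frac{Q^2}{2r^2}-\frac{\Lambda r^2}{3}.
\]
We only assume that $0<r_-<r_+$ are simple zeros of $F$ and that $F>0$ between them. This is implied by the hypotheses of \cite{Be21}. Define $x\in\R$ by $\dd x=F^{-1}\dd r$, and put
\[
\kappa_\pm:=\tfrac12|\partial_rF(r_\pm)|,\qquad w(x):=\ee^{-\kappa_\pm|x|}\quad\text{for }\pm x\geq0.
\]
Near $r_\pm$, the function $2\kappa_\pm|x|+\ln|r-r_\pm|$ is bounded. Hence $r'=F\simeq w^2$.

\subsection{The charged Klein-Gordon equation and its extension}

For a field of charge $q$, let $s:=qQ$. Besset adds a variable $z\in\mathbb{S}^1$ and considers the metric $\widetilde g:=g-m^{-2}(\dd z+sr^{-1}\dd t)^2$. Its wave operator is
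\[
\Box_{\widetilde g}=F^{-1}(\partial_t-sr^{-1}\partial_z)^2-r^{-2}\partial_rr^2F\partial_r-r^{-2}\Delta_{\Sp}-m^2\partial_z^2.
\]
We fix $\z\in\mathbb{Z}\setminus\{0\}$ and omit it from the notation for spaces and operators. The function $\phi=\ee^{\ii\z z}r^{-1}u(t,x,\omega)$ solves $\Box_{\widetilde g}\phi=0$ if and only if
\begin{equation}
\label{KG}
D^2u+h_0u=0,\qquad D:=\partial_t-\ii k,\qquad h_0:=-r^{-1}\partial_xr^2\partial_xr^{-1}+U=-\partial_x^2+\frac{r''}{r}+U,
\end{equation}
where $k:=s\z/r$ and $U:=F(m^2\z^2-r^{-2}\Delta_{\Sp})$. On spherical harmonics of degree $\ell$, the operator $U$ is multiplication by a function $U_\ell$. With $\varepsilon:=|s\z|$, we have
\begin{equation}
\label{hyp}
r\simeq1,\qquad 0\leq r'\lesssim w^2,\qquad |r''|\lesssim w^2,\qquad |k'|\lesssim\varepsilon w^2,\qquad U_\ell\simeq(|\z|+\ell)^2w^2.
\end{equation}
In particular, $k$ has limits $k_\pm$ at $\pm\infty$, and $|k-k_\pm|\lesssim\varepsilon w^2$ for $\pm x\geq0$. Section \ref{sec:analytic} uses nothing about the smooth real coefficients of \eqref{KG} beyond \eqref{hyp}.

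\section{Analytic scattering theory}
\label{sec:analytic}

Subsections \ref{sec:ham} and \ref{sec:comp} define the dynamics. The results are stated in Subsection \ref{sec:results} and proved in Subsection \ref{sec:proofs}.

\subsection{Hamiltonian formulation}
\label{sec:ham}

To a function $u$ we associate its data $\uu(t):=(u(t),-\ii\partial_tu(t))$. Equation \eqref{KG} becomes
\[
-\ii\partial_t\uu=\dot H\uu,\qquad\dot H:=\begin{pmatrix}0&1\\h_0-k^2&2k\end{pmatrix}.
\]
The energy space $\EE$ is the completion of $\Cc(\R\times\Sp)^2$ for the norm
\[
\|\uu\|_{\EE}^2:=\|u_1-ku_0\|^2+\langle h_0u_0,u_0\rangle=\|u_1-ku_0\|^2+\|r(u_0/r)'\|^2+\langle Uu_0,u_0\rangle.
\]
By \eqref{hyp},
\begin{equation}
\label{hardy}
\|wu_0\|+\|u_0'\|\lesssim\|\uu\|_{\EE}.
\end{equation}
The Cauchy problem for \eqref{KG} has a unique solution, which propagates at finite speed and is smooth if the data are. We call data in $\Cc$, and their solutions, \textit{regular}. We call them \textit{finite} if in addition they contain finitely many spherical harmonics. Finite data are dense in $\EE$. The evolution $\ee^{\ii t\dot H}$ is first defined on regular data; Theorem \ref{thm:bound} extends it to a strongly continuous group on $\EE$.

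The null derivatives $P_\tau\uu:=\ii(u_1-ku_0)-\tau u_0'$ are bounded from $\EE$ to $\HH$, and
\begin{equation}
\label{split}
\|\uu\|_{\EE}^2=\tfrac12\|P_-\uu\|^2+\tfrac12\|P_+\uu\|^2+\langle(r''/r+U)u_0,u_0\rangle.
\end{equation}
On a fixed finite set of harmonics, the last term is $\mathcal{O}(\|wu_0\|^2)$. For a solution of \eqref{KG} we have $P_\tau\uu=(D-\tau\partial_x)u$. Since $[D,\partial_x]=\ii k'$,
\begin{equation}
\label{transport}
(D+\tau\partial_x)P_\tau\uu=G_\tau:=-(r''/r+U+\ii\tau k')u.
\end{equation}

\subsection{Comparison dynamics}
\label{sec:comp}

Let $i_\sigma(x)$ be a smooth real cut-off, equal to $1$ near $\sigma\infty$ and to $0$ near $-\sigma\infty$.

\paragraph{Transport.} For a smooth real function $a(x)$, the equation $(\partial_t+\tau\partial_x-\ii a)f=0$ defines a unitary group $S^a_\tau(t)$ on $\HH$:
\[
\big(S^a_\tau(-t)f\big)(x)=\exp\Big(-\ii\int_0^ta(x+\tau\mu)\,\dd\mu\Big)f(x+\tau t).
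\]
We write $S_\tau:=S^k_\tau$. The product $S^a_\tau(-t)i_\sigma S^b_\tau(t)$ is multiplication by
\[
i_\sigma(x+\tau t)\exp\Big(\ii\int_0^t(b-a)(x+\tau\mu)\,\dd\mu\Big).
\]
If $b-a$ is integrable near $\sigma\infty$, dominated convergence therefore gives
\begin{equation}
\label{cutoff}
\operatorname*{s-lim}_{t\to+\infty}S^a_\tau(-t)\,i_\sigma\,S^b_\tau(t)=\begin{cases}\Theta&\text{if }\tau=\sigma,\\0&\text{if }\tau=-\sigma.\end{cases}
\end{equation}
Here $\Theta$ is a function of modulus one, which becomes $\Theta^{-1}$ when $a$ and $b$ are exchanged.

\paragraph{Geometric and asymptotic profiles.} At the end $\sigma$, choose $\beta\in\{0,\,k-k_\sigma,\,k_\sigma-k\}$ and consider
\begin{equation}
\label{profile}
(\partial_t-\ii k_\sigma)^2u-\nabla^2u=0,\qquad\nabla:=\partial_x-\ii\beta.
\end{equation}
Its evolution $\ee^{\ii t\dot H_\sigma}$ acts on the completion $\EE_\sigma$ of regular data for
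\[
\|\uu\|_{\EE_\sigma}^2:=\|u_1-k_\sigma u_0\|^2+\|\nabla u_0\|^2.
\]
The choice $\beta=\sigma(k-k_\sigma)$ gives the \textit{geometric profiles}, denoted in \cite{Be21} by $\dot H_{\mathscr{H}}$ for $\sigma=-$ and $\dot H_{\mathscr{I}}$ for $\sigma=+$. The choice $\beta=0$ gives the \textit{asymptotic profiles}. The third choice makes the family invariant under time reversal.

If $\vartheta'=\beta$, the substitution $u=\ee^{\ii(k_\sigma t+\vartheta)}f$ turns \eqref{profile} into $\partial_t^2f=f''$. Let $\mathcal{D}_\sigma^{\mathrm{fin}}$ be the space of finite data such that $\int_\R\ee^{-\ii\vartheta}(u_1-k_\sigma u_0)\,\dd x=0$ for all $\omega$. By d'Alembert's formula, the corresponding solutions are
\begin{equation}
\label{dalembert}
\ee^{\ii(k_\sigma t+\vartheta)}\big(f_+(x-t,\omega)+f_-(x+t,\omega)\big),
\end{equation}
where $f_\pm\in\Cc$ contain finitely many harmonics.

Put $\widetilde P_\tau\uu:=\ii(u_1-k_\sigma u_0)-\tau\nabla u_0$. Test functions of integral zero are dense in $L^2(\R)$. It follows that $\mathcal{D}_\sigma^{\mathrm{fin}}$ is dense in $\EE_\sigma$, and that the isometry $2^{-1/2}(\widetilde P_-,\widetilde P_+):\EE_\sigma\to\HH^2$ is onto. Factorizing \eqref{profile} gives
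\begin{equation}
\label{diag}
\widetilde P_\tau\ee^{\ii t\dot H_\sigma}=\widetilde S_\tau(t)\widetilde P_\tau,\qquad\widetilde S_\tau:=S_\tau^{k_\sigma+\tau\beta}.
\end{equation}

\paragraph{Separable comparison dynamics.} The group $\ee^{\ii t\dot H_{\sigma\infty}}$ and the space $\EE_{\sigma\infty}$ are those of
\begin{equation}
\label{separable}
(\partial_t-\ii k_\sigma)^2u-u''+Uu=0.
\end{equation}
This is \eqref{KG} with the same $U$, with $k$ replaced by the constant $k_\sigma$, and with the weight $r$ replaced by $1$. It satisfies \eqref{hyp} with $\varepsilon=0$.

\begin{remark}
In \cite{Be21}, the constant $k_+$ is subtracted from $k$. This conjugates every group by the isometry $(u_0,u_1)\mapsto(u_0,u_1-k_+u_0)$, which commutes with $i_\sigma$, and multiplies it by $\ee^{-\ii k_+t}$. The results below are unaffected.
\end{remark}

\subsection{Analytic scattering results}
\label{sec:results}

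\begin{theorem}[Uniform boundedness]
\label{thm:bound}
There are $\varepsilon_0,C>0$, depending only on the black hole and on $m$, such that for $\varepsilon=|s\z|<\varepsilon_0$,
\[
\|\ee^{\ii t\dot H}\uu\|_{\EE}\leq(1+C\varepsilon)\|\uu\|_{\EE}\qquad\forall t\in\R,\ \forall\uu\in\EE.
\]
\end{theorem}

The superscripts $f$ and $p$ below refer to $t\to+\infty$ and $t\to-\infty$.

\begin{theorem}[Asymptotic completeness, geometric and asymptotic profiles]
\label{thm:profiles}
Let $\varepsilon<\varepsilon_0$, and choose a profile \eqref{profile} at each end.
\begin{enumerate}
\item For $\uu\in\mathcal{D}_\sigma^{\mathrm{fin}}$, the limits
\[
\WW_\sigma^{f/p}\uu:=\lim_{t\to\pm\infty}\ee^{-\ii t\dot H}i_\sigma\ee^{\ii t\dot H_\sigma}\uu
\]
exist in $\EE$. They extend to bounded operators from $\EE_\sigma$ to $\EE$.
\item The strong limits
\[
\OO_\sigma^{f/p}:=\operatorname*{s-lim}_{t\to\pm\infty}\ee^{-\ii t\dot H_\sigma}i_\sigma\ee^{\ii t\dot H}
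\]
exist as bounded operators from $\EE$ to $\EE_\sigma$.
\item In each time direction, $\WW_-\OO_-+\WW_+\OO_+=1$ and $\OO_{-\sigma}\WW_\sigma=0$. The operators $\OO^f_\sigma\WW^f_\sigma$ and $\OO^p_\sigma\WW^p_\sigma$ are the orthogonal projections of $\EE_\sigma$ onto $\ker\widetilde P_{-\sigma}$ and $\ker\widetilde P_\sigma$ respectively.
\end{enumerate}
\end{theorem}

\begin{theorem}[Asymptotic completeness, separable comparison dynamics]
\label{thm:separable}
Let $\varepsilon<\varepsilon_0$. As $t\to\pm\infty$, the operators
\[
\ee^{-\ii t\dot H}i_\sigma\ee^{\ii t\dot H_{\sigma\infty}}:\EE_{\sigma\infty}\to\EE,\qquad\ee^{-\ii t\dot H_{\sigma\infty}}i_\sigma\ee^{\ii t\dot H}:\EE\to\EE_{\sigma\infty}
\]
converge strongly to bounded operators.
\end{theorem}

\begin{remark}
Part 3 of Theorem \ref{thm:profiles} corresponds to \cite[Proposition 4.1 and Theorem 5.1]{Be21}. In the distant past, $i_\sigma$ selects the waves which move away from the end $\sigma$. The past versions of those two statements must accordingly be read with the incoming and outgoing subspaces exchanged.
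\end{remark}

\subsection{Proof of the analytic results}
\label{sec:proofs}

\subsubsection{Proof of Theorem \ref{thm:bound}}
\label{sec:bound}

The spherical harmonics decouple and are orthogonal in $\EE$. It is therefore enough to treat a regular solution $u(t,x)$ on one harmonic, with constants independent of its degree $\ell$. We write $U$ for $U_\ell$ and $E(t)$ for $\|\uu(t)\|_{\EE}^2$.

Let $n:=|\z|+\ell\geq1$. Define the barrier $I$ and a local length scale $\eta$ by
\[
I:=[x_-,x_+],\qquad x_\pm:=\pm\frac{1+\ln n}{\kappa_\pm},\qquad\eta(x):=\frac{1}{\ee\,n\,w(x)}.
\]
Then $\eta(x)=\ee^{\kappa_\pm(|x|-|x_\pm|)}$ for $\pm x\geq0$, so that
\begin{equation}
\label{eta}
U\simeq\eta^{-2}\ \text{ on }\R,\qquad\eta\leq1\ \text{ on }I,\qquad\int_I\eta\,\dd x\lesssim1\lesssim|I|.
\end{equation}

\begin{lemma}[Static solutions]
\label{lem:static}
The equation $(r^2\varphi')'=r^2U\varphi$ has solutions $\varphi_\pm\geq1$ on $\R$ such that $\alpha_\pm:=\mp\varphi_\pm'/\varphi_\pm$ is positive and
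\[
\varphi_\pm(x_\pm)\lesssim1,\qquad\int_I\frac{\dd x}{\alpha_\pm}\lesssim1,\qquad\frac{\varphi_\pm(x_\pm)}{\varphi_\pm(x_\mp)}\leq\theta,
\]
where $\theta<1$ depends only on the black hole and on $m$.
\end{lemma}

\begin{proof}
We construct $\varphi=\varphi_-$; the construction of $\varphi_+$ is its mirror image. Solve
\[
\varphi(x)=1+\int_{-\infty}^xA(x,y)\varphi(y)\,\dd y,\qquad A(x,y):=r(y)^2U(y)\int_y^xr^{-2},
\]
by iteration. The kernel increases with $x$, and $0\leq A(x,y)\lesssim(x-y)U(y)$. So the $j$-th term of the series lies between $0$ and $\frac1{j!}\big(\int_{-\infty}^xA(x,y)\dd y\big)^j$. The series converges, and $\varphi(x_-)\lesssim1$ because $U(y)\lesssim\ee^{-2\kappa_-(x_--y)}$ for $y\leq x_-$. Moreover,
\[
r^2\varphi'(x)=\int_{-\infty}^xr^2U\varphi\,\dd y
\]
is positive and increasing.

Fix $x\in I$ and write $\eta=\eta(x)\leq1$. As $\ln w$ is Lipschitz, $U\simeq\eta^{-2}$ on $[x-\eta,x]$. The last formula and its monotonicity give respectively
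\[
\varphi(x-\eta)\lesssim\eta\varphi'(x),\qquad\varphi(x)-\varphi(x-\eta)\lesssim\eta\varphi'(x).
\]
Adding them, we find $1/\alpha_-\lesssim\eta$ on $I$. By \eqref{eta}, $\int_I\alpha_-^{-1}\lesssim1$ and $\ln\big(\varphi(x_+)/\varphi(x_-)\big)=\int_I\alpha_-\gtrsim1$.
\end{proof}

Fix $T>0$ and write $|f|_T(x):=\|f(\cdot,x)\|_{L^2(0,T)}$. Set
\[
v_\pm:=\frac{u}{r\varphi_\pm},\qquad\Phi_\pm:=|Dv_\pm|_T^2+|v_\pm'|_T^2,\qquad X^2:=\sum_\pm\Big(\sup_\R\Phi_\pm+\int_\R\alpha_\pm|v_\pm'|_T^2\,\dd x\Big).
\]
The number $X$ is finite, since $u$ has compact support in $[0,T]\times\R$. It involves only derivatives of $v_\pm$, but it controls $v_\pm$ as well.

\begin{lemma}[Comparison of the two edges]
\label{lem:edges}
For all $x\in\R$, we have $|v_\pm|_T(x)\lesssim(1+\operatorname{dist}(x,I))X$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality and Lemma \ref{lem:static}, the oscillation of $|v_\pm|_T$ on $I$ is at most
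\[
\int_I|v_\pm'|_T\,\dd x\leq\Big(\int_I\frac{\dd x}{\alpha_\pm}\Big)^{1/2}X\lesssim X.
\]
The numbers $N_\pm:=|u/r|_T(x_\pm)$ therefore satisfy
\[
N_\pm=\varphi_\pm(x_\pm)\,|v_\pm|_T(x_\pm)\leq\varphi_\pm(x_\pm)\,|v_\pm|_T(x_\mp)+CX\leq\theta N_\mp+CX.
\]
Adding the two inequalities gives $N_-+N_+\lesssim X$. Hence $|v_\pm|_T\lesssim X$ at $x_\pm$, and then on all of $I$. Outside $I$, integrate the bound $|v_\pm'|_T\leq X$.
\end{proof}

\begin{lemma}[Sideways energy estimate]
\label{lem:sideways}
If $\varepsilon_0$ is small enough, then $X^2\lesssim E(0)+E(T)$.
\end{lemma}

\begin{proof}
Let $\psi:=r\varphi_\pm$ and $v:=v_\pm$. Since $h_0\psi=0$, we have $h_0=-\psi^{-1}\partial_x\psi^2\partial_x\psi^{-1}$. Thus
\[
D^2v=v''+2\frac{\psi'}{\psi}v',\qquad E=\int_\R\psi^2\big(|Dv|^2+|v'|^2\big)\dd x\gtrsim\int_\R\big(|Dv|^2+|v'|^2\big)\dd x.
\]
Using this equation, $(Dv)'=Dv'-\ii k'v$ and $\partial_t(\bar f_1f_2)=\overline{Df_1}\,f_2+\bar f_1Df_2$, we obtain
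\[
\partial_x\big(|Dv|^2+|v'|^2\big)+4\frac{\psi'}{\psi}|v'|^2=2\partial_t\operatorname{Re}\big(\overline{Dv}\,v'\big)+2k'\operatorname{Im}\big(\overline{Dv}\,v\big).
\]
Integrate over $t\in[0,T]$ and call the resulting right-hand side $e_\pm(x)$. By Lemma \ref{lem:edges} and \eqref{hyp},
\[
\int_\R|e_\pm|\,\dd x\lesssim E(0)+E(T)+X^2\int_\R|k'|(1+|x|)\,\dd x\lesssim E(0)+E(T)+\varepsilon X^2.
\]
Now $\psi'/\psi=r'/r\mp\alpha_\pm$ and $r'\geq0$. Consequently
\begin{align*}
\Phi_-'+4\alpha_-|v_-'|_T^2&=e_--4r^{-1}r'|v_-'|_T^2\leq|e_-|,\\
-(r^4\Phi_+)'+4r^4\alpha_+|v_+'|_T^2&=-r^4e_+-4r^3r'|Dv_+|_T^2\leq r^4|e_+|.
\end{align*}
Integrate the first line from $-\infty$ to $x$ and the second from $x$ to $+\infty$, then take suprema in $x$. This gives $X^2\lesssim E(0)+E(T)+\varepsilon X^2$, and the last term is absorbed for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
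Equation \eqref{KG} gives the energy balance and the conservation of charge:
\[
\frac{\dd E}{\dd t}=2\int_\R k'\operatorname{Im}(\bar uu')\,\dd x,\qquad\partial_x\operatorname{Im}(\bar uu')=\partial_t\operatorname{Im}(\bar uDu).
\]
Let $J(x):=\int_0^T\operatorname{Im}(\bar uu')\dd t$. Put $d:=k-k_-$ for $x<x_-$ and $d:=k-k_+$ for $x\geq x_-$. Integrating by parts on each side of $x_-$, we get
\begin{equation}
\label{balance}
\frac{E(T)-E(0)}{2}=\int_\R k'J\,\dd x=(k_+-k_-)J(x_-)-\Big[\int_\R d\,\operatorname{Im}(\bar uDu)\,\dd x\Big]_{t=0}^{t=T}.
\end{equation}
We have $|d|\lesssim\varepsilon\sqrt U$: on $I$ because $U\gtrsim1$, and outside $I$ because $|d|\lesssim\varepsilon w^2$. So the bracket is bounded by $C\varepsilon(E(0)+E(T))$. Also $\operatorname{Im}(\bar uu')=(r\varphi_-)^2\operatorname{Im}(\bar v_-v_-')$, so the three lemmas give
\[
|J(x_-)|\lesssim|v_-|_T(x_-)\,|v_-'|_T(x_-)\lesssim X^2\lesssim E(0)+E(T).
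\]
As $|k_+-k_-|\lesssim\varepsilon$, identity \eqref{balance} yields $|E(T)-E(0)|\lesssim\varepsilon(E(0)+E(T))$. For small $\varepsilon_0$, each of $E(0)$ and $E(T)$ is thus at most $1+C\varepsilon$ times the other. This proves the theorem in both time directions.
\end{proof}

From now on $\varepsilon<\varepsilon_0$. We have also shown that $X^2\lesssim E(0)$ for every $T$. Since $\varphi_\pm(x)\leq\varphi_\pm(0)$ for $\pm x\geq0$, Lemma \ref{lem:edges} implies that every finite solution satisfies
\begin{equation}
\label{decay}
\|u(\cdot,x,\cdot)\|_{L^2(\R_+\times\Sp)}=\mathcal{O}(1+|x|).
\end{equation}
This bound is not uniform in $\ell$, but it will only be used on a dense set of data.

\subsubsection{Radiation fields}

\begin{proposition}
\label{prop:radiation}
Let $\uu\in\EE$ and $\uu(t):=\ee^{\ii t\dot H}\uu$. Then $\|wu(t)\|\to0$ as $t\to+\infty$, and the limits
\[
R_\tau\uu:=\lim_{t\to+\infty}S_\tau(-t)P_\tau\uu(t)
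\]
exist in $\HH$. The map $R:=(R_-,R_+)$ satisfies $\|R\uu\|_{\HH^2}\simeq\|\uu\|_{\EE}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:bound} and \eqref{hardy}, we may assume that $\uu$ is finite. The function $\|wu(t)\|^2$ is integrable on $\R_+$ by \eqref{decay}. Its derivative $2\operatorname{Re}\langle w^2u,Du\rangle$ is bounded, so it tends to $0$.

By \eqref{transport}, the derivative of $S_\tau(-t)P_\tau\uu(t)$ is $S_\tau(-t)G_\tau(t)$. The increment between times $t_1<t_2$ therefore has norm at most
\[
\Big\|\int_{t_1}^{\infty}|G_\tau(t,x+\tau t,\omega)|\,\dd t\Big\|\leq\int_\R\|G_\tau(\cdot,y,\cdot)\|_{L^2(\left]t_1,\infty\right[\times\Sp)}\,\dd y.
\]
Here we substituted $y=x+\tau t$ and applied Minkowski's inequality. By \eqref{decay}, the last integrand is $\mathcal{O}(w(y)^2(1+|y|))$ and tends to $0$ as $t_1\to+\infty$. So the limit exists, by dominated convergence.

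Finally, \eqref{split} gives $\|\uu(t)\|_{\EE}^2\to\frac12\|R\uu\|_{\HH^2}^2$, while $\|\uu(t)\|_{\EE}\simeq\|\uu\|_{\EE}$ by Theorem \ref{thm:bound}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:profiles}}

The time reversal $u(t)\mapsto\overline{u(-t)}$ acts on data by complex conjugation. It preserves \eqref{KG} and \eqref{separable}. In \eqref{profile} it replaces $\beta$ by $-\beta$, respects the norms and the spaces $\mathcal{D}_\sigma^{\mathrm{fin}}$, and exchanges the two directions of propagation. It is thus enough to consider $t\to+\infty$, here and in the proof of Theorem \ref{thm:separable}.

\paragraph{The direct wave operators.} Let $\uu\in\mathcal{D}_\sigma^{\mathrm{fin}}$. For large $t$, the cut-off keeps exactly one term of \eqref{dalembert}:
\[
i_\sigma\ee^{\ii t\dot H_\sigma}\uu=\widetilde\uu(t),\qquad\widetilde u:=\ee^{\ii(k_\sigma t+\vartheta)}f_\sigma(x-\sigma t,\omega).
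\]
On the support of $\widetilde u(t)$, the coefficients of \eqref{KG} and \eqref{profile} differ by $\mathcal{O}(\ee^{-2\kappa_\sigma t})$. Hence
\[
\frac{\dd}{\dd t}\ee^{-\ii t\dot H}\widetilde\uu(t)=\ee^{-\ii t\dot H}\big(0,-\ii(D^2+h_0)\widetilde u\big)
\]
has norm $\mathcal{O}(\ee^{-2\kappa_\sigma t})$ in $\EE$, and the limit $\WW^f_\sigma\uu$ exists. By Theorem \ref{thm:bound} and \eqref{diag}, we have in $\HH$
\[
P_\tau\ee^{\ii t\dot H}\WW^f_\sigma\uu=P_\tau\widetilde\uu(t)+o(1)=i_\sigma\widetilde S_\tau(t)\widetilde P_\tau\uu+o(1).
\]
Applying $S_\tau(-t)$ and \eqref{cutoff}, we find
\begin{equation}
\label{RW}
R_\sigma\WW^f_\sigma=\Theta\widetilde P_\sigma,\qquad R_{-\sigma}\WW^f_\sigma=0.
\end{equation}
Proposition \ref{prop:radiation} now shows that $\|\WW^f_\sigma\uu\|_{\EE}\lesssim\|\uu\|_{\EE_\sigma}$. So $\WW^f_\sigma$ and \eqref{RW} extend to $\EE_\sigma$.

\paragraph{The inverse wave operators.} We have
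\begin{equation}
\label{commute}
\widetilde P_\tau i_\sigma\uu=i_\sigma P_\tau\uu+c_\tau u_0,\qquad c_\tau:=\ii(k-k_\sigma+\tau\beta)i_\sigma-\tau i_\sigma'=\mathcal{O}(w).
\end{equation}
By \eqref{hardy}, $i_\sigma$ is thus bounded from $\EE$ to $\EE_\sigma$. For $\uu\in\EE$, Proposition \ref{prop:radiation} and \eqref{diag} give
\[
\widetilde P_\tau\ee^{-\ii t\dot H_\sigma}i_\sigma\ee^{\ii t\dot H}\uu=\widetilde S_\tau(-t)\,i_\sigma\,S_\tau(t)R_\tau\uu+o(1).
\]
By \eqref{cutoff}, this converges for both signs $\tau$. Therefore $\OO^f_\sigma$ exists, and
\begin{equation}
\label{PO}
\widetilde P_\sigma\OO^f_\sigma=\Theta^{-1}R_\sigma,\qquad\widetilde P_{-\sigma}\OO^f_\sigma=0.
\end{equation}
Part 3 follows from \eqref{RW} and \eqref{PO}, since $R$ is injective and $2^{-1/2}(\widetilde P_-,\widetilde P_+)$ is unitary.\qed

\begin{corollary}
\label{cor:iso}
The map $R:\EE\to\HH^2$ is an isomorphism.
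\end{corollary}

\begin{proof}
It is bounded above and below by Proposition \ref{prop:radiation}. By \eqref{RW}, applied at both ends, its range contains both factors of $\HH^2$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:separable}}

Equation \eqref{separable} satisfies \eqref{hyp}. So Theorem \ref{thm:bound}, Proposition \ref{prop:radiation} and Corollary \ref{cor:iso} apply to it, with its own null derivatives $\widehat P_\tau$ and with the groups $S_\tau^{k_\sigma}$. As in \eqref{commute}, both $P_\tau i_\sigma\uu-i_\sigma\widehat P_\tau\uu$ and $\widehat P_\tau i_\sigma\uu-i_\sigma P_\tau\uu$ have the form $\mathcal{O}(w)u_0$. By \eqref{hardy} and \eqref{split}, $i_\sigma$ is bounded in both directions between $\EE$ and $\EE_{\sigma\infty}$. It therefore suffices to prove convergence on finite data $\uu$.

Let $\widetilde\uu(t):=i_\sigma\ee^{\ii t\dot H_{\sigma\infty}}\uu$. Proposition \ref{prop:radiation} for \eqref{separable}, together with \eqref{cutoff}, shows that $\|w\widetilde u(t)\|\to0$ and that $S_\tau(-t)P_\tau\widetilde\uu(t)$ has a limit $g_\tau$. Put $\boldsymbol v:=R^{-1}(g_-,g_+)$. Since $R$ commutes with the projections onto spherical harmonics, $\boldsymbol v$ contains only the harmonics of $\uu$. Apply \eqref{split} to $\widetilde\uu(t)-\ee^{\ii t\dot H}\boldsymbol v$: all three terms tend to $0$. Hence $\ee^{-\ii t\dot H}\widetilde\uu(t)\to\boldsymbol v$. Exchanging the two equations gives the other limit.\qed

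\section{Geometric interpretation}
\label{sec:geometric}

We now show that the radiation field $R_\sigma\uu$ is, up to a unitary map, twice the derivative of the trace along the generator of the horizon. The Goursat problem then reduces to Corollary \ref{cor:iso}.

\subsection{Energy spaces on the horizons}

Let $K(x)$ be a real primitive of $k$. The principal null geodesics of $\widetilde g$ moving in the direction $\tau$ are the curves on which
\[
t_\tau:=t-\tau x,\qquad z_\tau:=z+\tau K(x)/\z,\qquad\omega
\]
are constant. The future horizon at the end $\sigma$ consists of their end points for $\tau=\sigma$, and the past horizon of their end points for $\tau=-\sigma$. In \cite{Be21} these horizons are called $\mathscr{H}^\pm$ for $\sigma=-$ and $\mathscr{I}^\pm$ for $\sigma=+$. The trace of $\phi=\ee^{\ii\z z}r^{-1}u$ on them is $r_\sigma^{-1}\ee^{\ii\z z_{\pm\sigma}}\xi_\sigma^\pm(t_{\pm\sigma},\omega)$, where
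\begin{equation}
\label{trace}
\xi_\sigma^\pm(y,\omega):=\lim_{x\to\sigma\infty}\ee^{\mp\ii\sigma K(x)}u(y\pm\sigma x,x,\omega).
\end{equation}
We identify the trace with $\xi^\pm_\sigma$.

The Killing generator of the horizon acts on it as $\partial_y-\ii k_\sigma$. As in \cite[Remark 5.1]{Be21}, the energy on a horizon is the corresponding flux. We thus let $\dot{\HH}^1_\sigma$ be the completion of $\Cc(\R_y\times\Sp)$ for the norm $\|(\partial_y-\ii k_\sigma)\xi\|$. The operator $\partial_y-\ii k_\sigma$ has dense range, so it is unitary from $\dot{\HH}^1_\sigma$ onto $\HH$. In other words, $\dot{\HH}^1_\sigma$ is the space of functions of finite flux, modulo those of the form $\ee^{\ii k_\sigma y}c(\omega)$. The energy spaces $\dot{\mathscr{E}}_\pm$ on the future and past horizons are two copies of $\dot{\HH}^1_-\times\dot{\HH}^1_+$.

\subsection{Traces on the horizons}

\begin{lemma}[Pointwise traces]
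\label{lem:trace}
For a regular solution with initial data $\uu$, the limits \eqref{trace} exist locally uniformly, and
\begin{equation}
\label{traceR}
2(\partial_y-\ii k_\sigma)\xi_\sigma^+(y,\omega)=\big(\ee^{-\ii\sigma K}R_\sigma\uu\big)(-\sigma y,\omega).
\end{equation}
\end{lemma}

\begin{proof}
By time reversal, we only need to consider $\xi_\sigma^+$. Apply Theorem \ref{thm:bound} and \eqref{hardy} to the regular solutions $\Delta_{\Sp}^ju$, $j=0,1,2$. Sobolev's inequality in $x$ and in $\omega$ shows that $wu$ and $w\Delta_{\Sp}u$ are bounded on spacetime. Hence $G_\pm=\mathcal{O}(w)$.

Let the data be supported in $|x|\leq L$. If $t\geq0$ and $\sigma x>L$, the backward characteristic of $D-\sigma\partial_x$ from $(t,x)$ moves towards $\sigma\infty$ and misses this support. Integrating \eqref{transport} along it gives $P_{-\sigma}\uu(t,x)=\mathcal{O}(w(x))$.

Denote by $\zeta(y,x)$ and $p_\tau(y,x)$ the values of $\ee^{-\ii\sigma K}u$ and $\ee^{-\ii\sigma K}P_\tau\uu$ at time $y+\sigma x$ and position $x$; we omit $\omega$. For bounded $y$ and large $\sigma x$,
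\[
\partial_x\zeta=\sigma p_{-\sigma}=\mathcal{O}(w),\qquad\partial_xp_\sigma=\sigma\ee^{-\ii\sigma K}G_\sigma=\mathcal{O}(w),\qquad2(\partial_y-\ii k)\zeta=p_\sigma+p_{-\sigma}.
\]
As $w$ is integrable, $\zeta$, $p_\sigma$ and $\partial_y\zeta$ converge locally uniformly when $x\to\sigma\infty$. Thus $\xi^+_\sigma$ exists, and $2(\partial_y-\ii k_\sigma)\xi^+_\sigma=\lim p_\sigma$. On the other hand,
\[
\big(S_\sigma(-t)P_\sigma\uu(t)\big)(x)=\ee^{\ii\sigma K(x)}p_\sigma(-\sigma x,x+\sigma t).
\]
The pointwise limit as $t\to+\infty$ agrees almost everywhere with the limit in $\HH$, which is \eqref{traceR}.
\end{proof}

\subsection{Solution of the Goursat problem}

\begin{theorem}[Goursat problem]
\label{thm:goursat}
Let $|s\z|<\varepsilon_0$. The trace maps $\uu\mapsto(\xi_-^\pm,\xi_+^\pm)$ extend from regular data to isomorphisms $\mathbb{T}^\pm:\EE\to\dot{\mathscr{E}}_\pm$. For every $\xi\in\dot{\mathscr{E}}_\pm$, equation \eqref{KG} has exactly one solution $\uu\in\mathcal{C}^0(\R;\EE)$ such that $\mathbb{T}^\pm\uu(0)=\xi$.
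\end{theorem}

\begin{proof}
By Lemma \ref{lem:trace}, the future trace map is $\frac12R$ followed by a unitary map from $\HH^2$ onto $\dot{\mathscr{E}}_+$. It extends to an isomorphism by Corollary \ref{cor:iso}. The future traces of $\overline{u(-t)}$ are $\overline{\xi^-_\sigma(-y,\omega)}$, and this reflection preserves the norm of $\dot{\HH}^1_\sigma$. So the past trace map extends to an isomorphism as well. The required solution is $\ee^{\ii t\dot H}(\mathbb{T}^\pm)^{-1}\xi$. It is unique because $\mathbb{T}^\pm$ is injective and a solution is determined by its Cauchy data.
\end{proof}

\end{document}
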